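\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\qed}{\hfill$\square$}

\title{\bf A short proof of the annealed tail estimates for a diffusion in a
drifted Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{Key words and phrases. Diffusion in a random potential, slowdown,
Ray--Knight theorem, exponential martingale inequality.}
\footnotetext{AMS subject classifications: 60K37, 60F10, 60J55.}}

\begin{abstract}
A diffusion in a Brownian potential with drift $-\kappa/2$ has a positive speed
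when $\kappa>1$. Talet \cite{Talet} showed that the annealed probability of
travelling at a smaller positive speed up to time $t$ is $t^{1-\kappa+o(1)}$. We
give a short proof of this theorem. By the Ray--Knight theorem, a hitting time is
the area under a process with linear drift. One application of It\^o's formula
estimates the maximum of this process from above and from below, and the
exponential martingale inequality transfers both estimates from the maximum to
the area.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider a random walk $\{S_n\}_{n\ge0}$ on $\mathbb Z$ which steps from $x$ to
$x+1$ with probability $\omega_x$ and to $x-1$ otherwise, the $\omega_x$ being
i.i.d.\ and bounded away from $0$ and $1$. Put $\rho=(1-\omega_0)/\omega_0$. If
$\E\rho<1$, the walk has a positive speed $\mathrm v$ (Solomon \cite{Solomon});
its limit laws are due to Kesten, Kozlov and Spitzer \cite{KKS}. If moreover
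$\p(\rho>1)>0$, the equation $\E\rho^s=1$ has a root $s>1$. Dembo, Peres and
Zeitouni found that this root governs slowdowns, once probabilities are averaged
over the environment.

\medskip
\noindent{\bf Theorem A} (\cite{DPZ}) {\it If $G\subset(0,\mathrm v)$ is open and
nonempty and $\sup G<\mathrm v$, then $\p(S_n/n\in G)=n^{1-s+o(1)}$.}
\medskip

\noindent Buraczewski and Dyszewski \cite{BD} later obtained exact asymptotics
in the nonarithmetic case.

This paper concerns the continuous model. Let $B$ be a two-sided Brownian motion
with $B(0)=0$, and let
\[
W(x)=B(x)-\frac\kappa2\,x,\qquad x\in\R .
\]
Given $W$, the diffusion $X$ in the potential $W$ starts from $0$ and has
generator $\frac12e^{W(x)}\frac{\mathrm d}{\mathrm dx}
\big(e^{-W(x)}\frac{\mathrm d}{\mathrm dx}\big)$. It can be built from a Brownian
motion $\mathcal B$ independent of $W$ as
\begin{equation}\label{X}
X(t)=S^{-1}\big(\mathcal B(T^{-1}(t))\big),
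\end{equation}
where
\[
S(x)=\int_0^xe^{W(y)}\dd y,\qquad
T(t)=\int_0^te^{-2W(S^{-1}(\mathcal B(s)))}\dd s .
\]
The law of $X$ given $W$ is called quenched. Its average over $W$ is the annealed
law $\p$.

The recurrent case $\kappa=0$ goes back to Brox \cite{Brox}. For $\kappa>1$,
Kawazu and Tanaka \cite{KT97} proved that $X(t)/t$ converges almost surely to
\[
v_\kappa=\frac{\kappa-1}4 .
\]
Fluctuations are treated by Hu, Shi and Yor \cite{HSY}, and large deviations at
the exponential scale in \cite{Taleb}. Our purpose is to give a simple proof of
the following counterpart of Theorem A, which is the main theorem of Talet
\cite{Talet}.

\begin{theorem}\label{t:main}
Let $\kappa>1$, and let $G\subset(0,v_\kappa)$ be a nonempty open set with
$\sup G<v_\kappa$. Then
\[
\lim_{t\to\infty}\frac1{\log t}\log\p\left(\frac{X(t)}t\in G\right)=1-\kappa .
\]
\end{theorem}

\noindent As in \cite{DPZ} and \cite{Talet}, we go through the hitting times
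\[
H(x)=\inf\{t\ge0:\ X(t)=x\},\qquad x\in\R .
\]
The corresponding statement, also from \cite{Talet}, is this.

\begin{theorem}\label{t:H}
Let $\kappa>1$. Then
\begin{align}
\limsup_{r\to\infty}\frac1{\log r}\log\p(H(r)>ur)&\le1-\kappa
&&\text{for all }u>1/v_\kappa,\label{ub}\\
\liminf_{r\to\infty}\frac1{\log r}\log\p(H(r)>ur)&\ge1-\kappa
&&\text{for all }u>0.\label{lb}
\end{align}
\end{theorem}

The proof in \cite{Talet}, the only one we know of, passes from $H$ to a Jacobi
process by way of Lamperti's representation and a skew product, and from there to
stable functionals of Brownian local times. The errors are controlled by an
iteration scheme, and the time spent on the negative half-line needs a separate
moment computation. None of these steps is needed here. We write $H(r)$ as the
area under the local time profile $Z$ of $X$, and use three properties of $Z$.
First, its drift is linear, so the area is $r/v_\kappa$ plus the terminal value
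of a martingale. Second, the bracket of this martingale is at most the area times
$4+\max Z$. Hence, outside an event of negligible probability, an abnormally large
area forces $\max Z\ge r^{1-\varepsilon}$, while $\max Z\ge r^{1+\varepsilon}$
forces an abnormally large area. Third, It\^o's formula for $(4+Z)^p$ shows that
$\p(\max Z\ge K)$ is roughly $rK^{-\kappa}$.

The process $Z$ is not new. It is the continuous version of the branching process
of \cite{KKS}, where total progeny is already studied through the passage of the
population above a high level. Hu and Shi \cite[Theorem 4.1]{HS} represented the
time spent in $[0,r]$ before $H(r)$ by means of the diffusion $\log(1+Z/4)$.
Faraud \cite{Faraud} wrote down the equation with linear drift for $Z/4$, and
analysed it for $\kappa<1$ through Brownian local times and stable laws. We derive
the representation directly, negative half-line included, from the time change of
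branching diffusions in a Brownian environment due to Kurtz \cite{Kurtz}; see also
\cite{BH,PP}. Truncating at a level and then using an exponential bound is the
classical scheme of Fuk and Nagaev \cite{FN}. Our contribution is the argument of
Sections \ref{s:key} and \ref{s:H}, which gives both bounds from one identity and
one inequality, for all $\kappa>1$ at once.

Section \ref{s:prelim} recalls the two textbook results on which the proof rests.
Section \ref{s:lemmas} contains the representation of $H(r)$ and a bound on
backtracking. The maximum of $Z$ is estimated in Section \ref{s:key}. Theorem
\ref{t:H} is proved in Section \ref{s:H}, and Theorem \ref{t:main} in Section
\ref{s:end}.

\medskip
\noindent{\bf Notation:} We write $Q$ for the law of $W$ and $P^W_x$ for the
quenched law of the diffusion started at $x$. Thus $\p=E_Q[P_0^W(\cdot)]$. The
symbols $\p$ and $\E$ are also used for auxiliary processes. Throughout,
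$\kappa>1$ and
\[
\mu=\frac{\kappa-1}2>0,\qquad\text{so that}\qquad\frac1{v_\kappa}=\frac2\mu .
\]
The generator of $X$ depends only on the increments of $W$, which are stationary.
Therefore $X-x$ has, under $E_Q[P^W_x(\cdot)]$, the law of $X$ under $\p$. We refer
to this property as {\it stationarity}.

\section{Preliminaries}\label{s:prelim}

For $a>0$, let $\mathcal R_a$ be the law of the nonnegative solution of
\begin{equation}\label{besq}
R(s)=2\int_0^s\sqrt{R(z)}\dd\gamma(z)+2(s\wedge a),\qquad s\ge0,
\end{equation}
where $\gamma$ is a Brownian motion. This is a squared Bessel process, of
dimension $2$ up to time $a$ and of dimension $0$ afterwards, and its law is
determined by \eqref{besq}. Denote by $L^x_t$ the local times of $\mathcal B$, and
by $\sigma(a)$ its hitting time of $a$.

\begin{fact}[Ray--Knight, {\cite[Chapter XI]{RY}}]\label{f:RK}
For $a,c>0$, the process $\{c^{-1}L_{\sigma(a)}^{a-cs}\}_{s\ge0}$ has law
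$\mathcal R_{a/c}$.
\end{fact}

\noindent The usual statement is the case $c=1$, and the general case follows by
Brownian scaling. Since $\mathcal B$ is bounded on $[0,\sigma(a)]$, a process with
law $\mathcal R_a$ almost surely vanishes from some time on.

\begin{fact}[Exponential inequality, {\cite[Chapter IV]{RY}}]\label{f:exp}
Let $M$ be a continuous local martingale with $M(0)=0$. For $a,b>0$,
\[
\p\big(M(y)\ge a\text{ and }\langle M\rangle(y)\le b\text{ for some }y\ge0\big)
\le e^{-a^2/(2b)} .
\]
\end{fact}

\noindent This is the maximal inequality for the positive supermartingale
$\exp(\lambda M-\lambda^2\langle M\rangle/2)$, with $\lambda=a/b$.

\section{Two lemmas}\label{s:lemmas}

Fix $r>0$ and two independent Brownian motions $\beta_1,\beta_2$. Let $Z$ be the
nonnegative solution of
\begin{equation}\label{Z}
\mathrm dZ(y)=2\sqrt{Z(y)}\dd\beta_1(y)+Z(y)\dd\beta_2(y)
+\big(2\cdot\ind_{\{y<r\}}-\mu Z(y)\big)\dd y,\qquad Z(0)=0 .
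\end{equation}
On each of $[0,r]$ and $[r,\infty)$ the coefficients satisfy the Yamada--Watanabe
conditions and grow at most linearly, so there is a unique strong solution,
defined for all $y\ge0$ (see also \cite{PP}).

\begin{lemma}\label{l:rep}
Almost surely, $Z(y)=0$ for all large $y$. Moreover, $\int_0^\infty Z(y)\dd y$ has
the law of $H(r)$ under $\p$.
\end{lemma}

\noindent The second lemma is a crude form of an estimate of Kawazu and Tanaka
\cite{KT93}.

\begin{lemma}\label{l:back}
Put $\phi(x)=\p(H(-x)<\infty)$. Then $\phi(x)\le\mu^{-1}e^{-\mu(x-1)}$ for
$x\ge1$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:rep}.} By \eqref{X} and the occupation times
formula,
\[
H(r)=T\big(\sigma(S(r))\big)=\int_{-\infty}^re^{-W(x)}L_{\sigma(S(r))}^{S(x)}\dd x .
\]
We read the potential backwards from $r$. For $y,s\ge0$, set
\[
V(y)=W(r)-W(r-y),\qquad A(y)=\int_0^ye^{-V(z)}\dd z,\qquad
R(s)=e^{-W(r)}L_{\sigma(S(r))}^{S(r)-e^{W(r)}s}.
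\]
Since $S(r-y)=S(r)-e^{W(r)}A(y)$, the substitution $x=r-y$ gives
\begin{equation}\label{HVR}
H(r)=\int_0^\infty e^{V(y)}R(A(y))\dd y .
\end{equation}
Here $V$ is a Brownian motion with drift $-\kappa/2$. As $S(r)=e^{W(r)}A(r)$,
Fact \ref{f:RK} shows that the conditional law of $R$ given $V$ is
$\mathcal R_{A(r)}$.

We now find the same structure in \eqref{Z}. Let
$\tilde V(y)=\beta_2(y)-\kappa y/2$ and $\tilde A(y)=\int_0^ye^{-\tilde V(z)}\dd z$.
Almost surely, $\tilde A$ is an increasing bijection of $[0,\infty)$. Apply the
product rule to $U=e^{-\tilde V}Z$. The terms in $\mathrm d\beta_2$ cancel, and so
do the terms in $U\dd y$, because $-\mu+\frac{\kappa+1}2-1=0$. What remains is
\[
\mathrm dU(y)=2\sqrt{U(y)}\,e^{-\tilde V(y)/2}\dd\beta_1(y)
+2\cdot\ind_{\{y<r\}}\dd\tilde A(y).
\]
If the whole path of $\tilde V$ is added to the filtration at time $0$, then
$\beta_1$ is still a Brownian motion and this equation is unchanged. We may
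therefore condition on $\tilde V$. The clock $\tilde A$ is then deterministic, and
$\int_0^ye^{-\tilde V/2}\dd\beta_1=\gamma(\tilde A(y))$ for a Brownian motion
$\gamma$. Hence $\tilde R=U\circ\tilde A^{-1}$ solves \eqref{besq} with
$a=\tilde A(r)$, and $(\tilde V,\tilde R)$ has the law of $(V,R)$. Since
$Z(y)=e^{\tilde V(y)}\tilde R(\tilde A(y))$ and $\tilde R$ eventually vanishes, the
lemma follows from \eqref{HVR}.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{l:back}.} The diffusion visits $-x$ exactly when
$\mathcal B$ hits $S(-x)$ before $S(\infty)$. Thus
\[
P_0^W(H(-x)<\infty)=\frac{S(\infty)}{S(\infty)+|S(-x)|}
\le\frac{S(\infty)}{\int_{-x}^{1-x}e^{W(y)}\dd y}
\le S(\infty)\int_{-x}^{1-x}e^{-W(y)}\dd y,
\]
the last step by the Cauchy--Schwarz inequality. The two factors on the right are
independent. Since $E_Q[e^{W(y)}]=E_Q[e^{-W(-y)}]=e^{-\mu y}$ for $y\ge0$, the first
has mean $1/\mu$ and the second has mean at most $e^{-\mu(x-1)}$.\qed

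\section{A key estimate}\label{s:key}

Let $Z^*=\max_{y\ge0}Z(y)$, and for $K>0$ let $\tau=\inf\{y\ge0:Z(y)=K\}$. By Lemma
\ref{l:rep} the maximum is attained, so $\{Z^*\ge K\}=\{\tau<\infty\}$.

\begin{proposition}\label{p:max}
For each $p\in(1,\kappa)$ there is a constant $C=C(p,\kappa)$ such that, for all
$r,K>0$,
\[
\frac r{r+(4+K)^\kappa}\le\p(Z^*\ge K)\le\frac{C\,r}{K^p}.
\]
\end{proposition}

\noindent{\bf Proof.} Let $1<p\le\kappa$. By \eqref{Z}, the bracket of $Z$ grows at
rate $Z(4+Z)$. It\^o's formula therefore shows that the drift of $(4+Z(y))^p$ is
$g_p(y,Z(y))$, where
\[
g_p(y,z)=p\,(4+z)^{p-1}\Big(2\cdot\ind_{\{y<r\}}-\frac{\kappa-p}2\,z\Big).
\]
The stochastic integrals have bounded integrands up to time $\tau$, so
\[
\E\big[(4+Z(n\wedge\tau))^p\big]-4^p=\E\int_0^{n\wedge\tau}g_p(y,Z(y))\dd y .
\]
Let $n\to\infty$. On the left, $Z(n\wedge\tau)$ is bounded and tends to
$K\ind_{\{\tau<\infty\}}$, by Lemma \ref{l:rep}. On the right, the integral over
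$[0,r\wedge\tau]$ is bounded and the integrand is nonpositive beyond $r$, so
monotone convergence applies. We obtain
\begin{equation}\label{identity}
\big((4+K)^p-4^p\big)\,\p(Z^*\ge K)=\E\int_0^\tau g_p(y,Z(y))\dd y .
\end{equation}

If $p<\kappa$, then $g_p(y,z)\le0$ unless $y<r$ and $z<4/(\kappa-p)$. Hence
$g_p(y,z)\le C\ind_{\{y<r\}}$, and the right side of \eqref{identity} is at most
$Cr$. Since $(4+K)^p-4^p\ge K^p$, the upper bound follows.

If $p=\kappa$, then $g_\kappa(y,z)\ge\ind_{\{y<r\}}$, and the right side of
\eqref{identity} is at least $r\,\p(\tau=\infty)$. Thus
$(4+K)^\kappa\,\p(Z^*\ge K)\ge r\,(1-\p(Z^*\ge K))$, which is the lower bound.\qed

\section{Tail estimates for $H$}\label{s:H}

In this section we prove Theorem \ref{t:H}. Put $I(y)=\int_0^yZ(z)\dd z$, so that
$I(\infty)$ has the law of $H(r)$. The local martingale part of \eqref{Z} is
$M(y)=Z(y)+\mu I(y)-2(y\wedge r)$, and its bracket is $\int_0^yZ(z)(4+Z(z))\dd z$.
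Consequently, for every finite $y\le\tau$,
\begin{equation}\label{M}
M(y)\ge Z(y)+\mu I(y)-2r,\qquad\langle M\rangle(y)\le(4+K)\,I(y).
\end{equation}
Fix $\varepsilon\in(0,1)$.

\medskip
\noindent{\bf The upper bound.} Let $u>1/v_\kappa$, which means $\mu u>2$. On the
event $\{I(\infty)>ur,\ Z^*<K\}$ we have $\tau=\infty$, and $I(y)=ur$ for some $y$.
For this $y$, \eqref{M} gives $M(y)\ge(\mu u-2)r$ and
$\langle M\rangle(y)\le(4+K)ur$. By Proposition \ref{p:max} and Fact \ref{f:exp},
\[
\p(H(r)>ur)\le\frac{C\,r}{K^p}+\exp\left(-\frac{(\mu u-2)^2\,r}{2u(4+K)}\right)
\]
for any $p\in(1,\kappa)$. Take $K=r^{1-\varepsilon}$. The last term then decays
faster than every power of $r$, so the $\limsup$ in \eqref{ub} is at most
$1-p(1-\varepsilon)$. Letting $\varepsilon\downarrow0$ and $p\uparrow\kappa$ proves
\eqref{ub}.

\medskip
\noindent{\bf The lower bound.} Let $u>0$ and $K>2r$. On the event
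$\{I(\infty)\le ur,\ Z^*\ge K\}$ we have $\tau<\infty$, and \eqref{M} gives
$M(\tau)\ge K-2r$ and $\langle M\rangle(\tau)\le(4+K)ur$. By the same two results,
\[
\p(H(r)>ur)\ge\frac r{r+(4+K)^\kappa}
-\exp\left(-\frac{(K-2r)^2}{2ur(4+K)}\right).
\]
Take $K=r^{1+\varepsilon}$, with $r$ large. Again the last term decays faster than
every power of $r$, so the $\liminf$ in \eqref{lb} is at least
$1-\kappa(1+\varepsilon)$. Letting $\varepsilon\downarrow0$ proves \eqref{lb}.\qed

\section{End of the proof of Theorem \ref{t:main}}\label{s:end}

The passage from $H$ to $X$ follows the pattern of \cite{DPZ} and \cite{Talet}.
By the strong Markov property under $P^W_0$ and stationarity,
\begin{equation}\label{back}
\p\big(X\text{ visits }r-x\text{ after time }H(r)\big)=\phi(x),\qquad r,x>0,
\end{equation}
and this is exponentially small in $x$ by Lemma \ref{l:back}.

\medskip
\noindent{\bf The upper bound.} Let $v=\sup G$ and choose $w\in(v,v_\kappa)$. If
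$X(t)\le vt$, then either $H(wt)>t$, or $X$ visits $vt$ after time $H(wt)$. Hence
\[
\p\big(X(t)/t\in G\big)\le\p(H(wt)>t)+\phi((w-v)t).
\]
By \eqref{ub} with $r=wt$ and $u=1/w$, the right side is at most
$t^{1-\kappa+o(1)}$.

\medskip
\noindent{\bf The lower bound.} Successive increments of $H$ are not independent
under $\p$, since they involve a common part of the potential. To obtain
independence, we ask the diffusion to lose its time inside a prescribed interval.
Choose $a,\delta>0$ with $[a,a+3\delta]\subset G$, put $x_j=(a+j\delta)t$ for
$j=0,1,2,3$, and consider the events
\begin{align*}
D_1&=\{H(x_1)\le t\},\\
D_2&=\{x_1<X(H(x_2)+s)<x_3\text{ for all }s\in[0,t]\},\\
D_3&=\{X\text{ does not visit }x_0\text{ after time }H(x_1)\}.
\end{align*}
On $D_1\cap D_3$ we have $X(t)>x_0$. On $D_2$ we have $H(x_3)>t$, and so
$X(t)<x_3$. Therefore, by \eqref{back},
\[
\p\big(X(t)/t\in G\big)\ge\p(D_1\cap D_2)-\phi(\delta t).
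\]
The strong Markov property at time $H(x_2)$ gives
\[
P_0^W(D_1\cap D_2)=P_0^W\big(H(x_1)\le t\big)\,
P^W_{x_2}\big(H(x_1)\wedge H(x_3)>t\big).
\]
The first factor depends only on the increments of $W$ on $(-\infty,x_1]$, and the
second only on its increments on $[x_1,x_3]$. They are thus independent under $Q$.
By stationarity, the mean of the second factor is
\[
\p\big(H(-\delta t)\wedge H(\delta t)>t\big)\ge\p(H(\delta t)>t)-\phi(\delta t).
\]
Altogether,
\[
\p\big(X(t)/t\in G\big)\ge\p(D_1)\,\p(H(\delta t)>t)-2\phi(\delta t).
\]
Since $a+\delta<v_\kappa$, \eqref{ub} shows that $\p(D_1)\to1$. By \eqref{lb} with
$r=\delta t$ and $u=1/\delta$, and by Lemma \ref{l:back}, the right side is at
least $t^{1-\kappa-o(1)}$. This proves Theorem \ref{t:main}.\qed

\end{document}
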